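\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\title{An asymptotic formula for the lengths of\\ non-standard irreducible cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Feng, Hollmann, Li and Xiang showed that, in a fixed characteristic, the
lengths of non-standard non-degenerate irreducible cyclic codes have density
zero. We count these lengths asymptotically. Their proportion up to $X$ is
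given by an explicit series, with an error
$O((\log\log X)^{-2+\varepsilon})$ that is uniform over all alphabets of the
given characteristic. For a fixed alphabet the proportion is
$(\log\log X)^{-1+o(1)}$, and its product with $\log\log X$ has an explicit
mean value but no limit. Using the recent zero-free half-plane for Hecke
$L$-functions, we also find how fast the characteristic may grow: the
proportion tends to zero uniformly in all characteristics $p\le P$ if and
only if $\log P=X^{o(1)}$.
\end{abstract}

\section{Introduction}
Let $q=p^f$ be a power of a prime $p$, and let $n$ be coprime to $p$.
A cyclic code of length $n$ over $\F_q$ is an ideal of $\F_q[x]/(x^n-1)$.
It is \emph{irreducible} if it is a minimal nonzero ideal, and
\emph{non-degenerate} if its check polynomial divides no $x^k-1$ with
$0<k<n$. The coordinate permutations $i\mapsto i+1$ and $i\mapsto qi$ of
$\Z_n$ preserve every cyclic code. A non-degenerate irreducible cyclic code
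is \emph{standard} if these two generate all its permutation automorphisms.
For given $n$ and $q$, either all such codes are standard or none is. We
write $\cN_q$ for the set of lengths at which none is, and put
\[
 N_q(X)=\frac{|\cN_q\cap[1,X]|}{|\{n\le X:p\nmid n\}|}.
\]

The Berger--Charpin conjecture~\cite{BC,Charpin} says that additional
automorphisms are rare. Feng, Hollmann, Li and Xiang classified the
non-standard codes in~\cite{FHLX}. In~\cite[Theorem 1.1]{FHLX2} they deduced
that $\bigcup_f\cN_{p^f}=\cN_p$ and that $N_p(X)\to0$ for each fixed $p$.
That theorem gives no rate of decay and does not allow $p$ to vary.
We treat both questions.

Throughout, $\log_k$ is the $k$-fold iterated natural logarithm, $r$ and
$\ell$ are primes, and $\nu_r$ is the $r$-adic valuation. The letter $h$
denotes a prime power $r^j$ with $j\ge1$; in a sum over $h$, the letter $r$
stands for the prime dividing $h$. For $r\ne p$ let
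\[
 w_p(r)=\nu_r(p^{r-1}-1)\quad(r\text{ odd}),\qquad
 w_p(2)=\nu_2(p^2-1)-1.
\]
Thus an odd prime $r$ is \emph{non-Wieferich} to the base $p$ exactly when
$w_p(r)=1$. For $q=p^f$ define
\begin{equation}\label{eq:W}
 W_q(x)=\sum_{h:\ p\nmid h,\ h\nmid f}
   \frac{1-1/r}{r^{w_p(r)}\,h}\,e^{-\delta_hx},
 \qquad \delta_h=\frac{r^2}{(r^2-1)h}.
\end{equation}

\begin{teor}\label{thm:main}
Let $p$ be a prime. As $X\to\infty$, uniformly for all powers $q$ of $p$,
\begin{equation}\label{eq:main}
 N_q(X)=W_q(\log_2X)+O_p\!\left(\frac{(\log_3X)^4}{(\log_2X)^2}\right).
\end{equation}
For each fixed power $q$ of $p$ we have $N_q(X)\sim W_p(\log_2X)$ and
\begin{equation}\label{eq:order}
 \frac1{\log_2X}\ll N_q(X)\ll\frac{\log_5X}{\log_2X}.
\end{equation}
\end{teor}

So the number of lengths up to $X$ that carry a non-standard code over some
field of characteristic $p$ is asymptotic to $(1-1/p)XW_p(\log_2X)$.
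Almost all of these lengths carry one over any prescribed field of that
characteristic. One might hope to replace the series by a constant multiple
of $1/\log_2X$, but this is impossible.

\begin{cor}\label{cor:osc}
Fix a power $q$ of $p$, and regard $G(t)=N_q(X)\log_2X$ as a function of
$t=\log_3X$.
\begin{enumerate}
\item[\rm(i)] The function $G$ has no limit as $t\to\infty$, but
\[
 \lim_{T\to\infty}\frac1T\int_0^TG(t)\,dt
 =\sum_{r\ne p}\frac{(1-r^{-1})(1-r^{-2})}{r^{w_p(r)}\log r}.
\]
\item[\rm(ii)] There are arbitrarily large $X$ with
\[
 N_q(X)\gg\frac1{\log_2X}\sum_{r\le\log_4X,\ r\ne p}r^{-w_p(r)}.
\]
Moreover, $N_q(X)=O(1/\log_2X)$ if and only if the non-Wieferich primes to
the base $p$ have a convergent sum of reciprocals.
\end{enumerate}
\end{cor}

A recent preprint of Ogarko~\cite{Ogarko} shows that the non-Wieferich primes
to the base $2$ have lower density greater than $1/3$ among the primes. With
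that result, part~(ii) gives $N_q(X)\gg\log_6X/\log_2X$ for arbitrarily large
$X$ whenever $q$ is even. Some unbounded factor is then needed on the right
of~\eqref{eq:order}.

Now let the characteristic vary. For $P\ge16$ let $M(X,P)$ be the maximum of
$N_q(X)$ over all powers $q$ of all primes $p\le P$. Let $W_*(x)$ be the
series~\eqref{eq:W} taken over all prime powers $h$, with $w_p(2)$ replaced
by $2$ and every other $w_p(r)$ by $1$.

\begin{teor}\label{thm:uniform}
Let $P\ge16$ and $\Lambda=\log(\log X/\log_2P)$. The following hold with
absolute constants.
\begin{enumerate}
\item[\rm(i)] If $X$ is large, then $M(X,P)\gg1/\max(\Lambda,1)$.
\item[\rm(ii)] If $\Lambda'=\log(\log X/\log P)$ is large, then
$M(X,P)\ll(\log_3\Lambda')/\Lambda'$.
\item[\rm(iii)] If $\Lambda$ is large, then
$M(X,P)\ll(\log_3\Lambda)/\Lambda$ and
\[
 M(X,P)=W_*(\Lambda)
 +O\!\left(\frac{(\log\Lambda)^4}{\Lambda^2}+\frac1{\log P}\right).
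\]
\end{enumerate}
In particular, for $P=P(X)\ge16$ and $X\to\infty$, we have $M(X,P)\to0$ if
and only if $\log P=X^{o(1)}$.
\end{teor}

Part~(iii), and with it the ``if'' half of the last assertion, uses a
zero-free half-plane from a recent preprint of OpenAI~\cite{OpenAI}, quoted
below as Theorem~\ref{thm:halfplane}. Theorem~\ref{thm:main},
Corollary~\ref{cor:osc} and parts (i) and~(ii) use only the structural
results of~\cite{FHLX,FHLX2} and classical analytic number theory. This is
why part~(ii), which covers $P=X^{o(1)}$, is stated separately.

The main term comes from the equally-spaced codes. Their lengths fall into
sets $E_h$, one for each prime power $h$, and each $E_h$ has density zero.
However, the sets that matter at height $X$ are those with $h$ near
$\log_2X$, so estimates for fixed $h$ do not suffice. We prove a
reciprocal-sum version of Wiertelak's theorem~\cite{Wiertelak,Moree} on
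multiplicative orders that is uniform in $h$ and $p$. A sieve then counts
each $E_h$. The overlaps between these sets, and the remaining families of
the classification, go into the error term.

Section~\ref{sec:prelim} states the results that we quote, and
Section~\ref{sec:es} introduces the sets $E_h$. The uniform version of
Wiertelak's theorem is in Section~\ref{sec:orders}. The results above are
proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} records what
remains open.

Sieving the non-standard lengths by primes with a condition on their order
is the method of~\cite{FHLX2}. Wu and Xiang~\cite{WuXiang} use it to obtain
density zero for the lengths at which all cyclic codes share an additional
automorphism. Zhang~\cite{Zhang} studies the different problem of the group
of a random cyclic code. For fixed $h$, Moree~\cite{Moree2} gives an
asymptotic count of the odd $v$ with $h\nmid\ord_v(2)$. The role of primes
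near $\log_2X$ is familiar from the work of Erd\H os and Mays~\cite{EM} on
orders of groups. The idea that prime \emph{powers} near $\log_2X$ cause
oscillation, which can be detected by averaging and by simultaneous
approximation, goes back to Li's work~\cite{Li} on elements of maximal order
modulo $n$.

\section{Preliminaries}\label{sec:prelim}
For a set $A$ of positive integers, $A(X)$ is the number of its elements up
to $X$. Let $\cE_q$ be the set of $n$ coprime to $q$ for which some prime $r$
satisfies
\begin{equation}\label{eq:witness}
 r^2\mid n,\qquad \ord_n(q)=r\ord_{n/r}(q).
\end{equation}
These are the \emph{equally-spaced} lengths. Let $\cR_p$ be the set of
products $n_0u$, where $u\mid p^{gt}-1$ for some $t\ge1$ coprime to $m$, and
$(n_0,g,m)$ is a triple of one of the following types:
\begin{enumerate}
\item[(a)] \emph{dual-repetition:} $n_0\ge5$ is prime, $g=1$ and $m=n_0-1$;
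\item[(b)] \emph{primitive:} $n_0=p^{gm}-1$, with $g\ge1$ and $m\ge2$;
\item[(c)] \emph{ovoid:} $n_0=(p^g-1)(p^{2g}+1)$, with $g\ge1$ and $m=4$;
\item[(d)] \emph{Golay:} $(23,1,11)$ if $p=2$, and $(11,1,5)$ if $p=3$.
\end{enumerate}

\begin{teor}[Feng--Hollmann--Li--Xiang]\label{thm:class}
For every power $q$ of $p$,
\[
 \cE_q\setminus\{4\}\subseteq\cN_q\subseteq\cE_q\cup\cR_p.
\]
\end{teor}

This combines the classification~\cite[Theorem 1.1]{FHLX} with three results
of~\cite{FHLX2}: the normal form for derived pairs (Proposition~3.5 and
Theorem~3.6), the closure of the equally-spaced family (Proposition~4.2), and
the criterion~\eqref{eq:witness} (Lemma~6.5). We need nothing else about
codes.

We use four standard estimates, all with absolute constants. For a set $\cQ$
of primes, $\Phi(Y,\cQ)$ counts the positive integers up to $Y$ with no prime
factor in $\cQ$.

First, by Norton~\cite{Norton} and Pomerance~\cite[Theorem 1 and
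Remark 1]{Pomerance}, for $x\ge2$,
\begin{equation}\label{eq:NP}
 \sum_{\ell\le x,\ \ell\equiv1\ (h)}\frac1\ell
 =\frac{\log_2x}{\varphi(h)}+O\!\left(\frac{\log h}h\right).
\end{equation}
Here we have used that $\varphi(h)\ge h/2$ for a prime power $h$. Second, if
$\theta$ is multiplicative and $0\le\theta\le1$, then
by~\cite[Theorem 01]{HT} and Mertens' theorem,
\begin{equation}\label{eq:HT}
 \sum_{n\le Y}\theta(n)\ll
 Y\exp\Bigl(-\sum_{\ell\le Y}\frac{1-\theta(\ell)}\ell\Bigr).
\end{equation}
Third, if $u\ge1$ and all primes in $\cQ$ are at most $Y^{1/u}$, the
fundamental lemma of the sieve~\cite[Theorem 2.5]{HR} gives
\begin{equation}\label{eq:FL}
 \Phi(Y,\cQ)=Y\prod_{\ell\in\cQ}\Bigl(1-\frac1\ell\Bigr)
 \Bigl(1+O\bigl(e^{-u}+e^{-\sqrt{\log Y}}\bigr)\Bigr).
\end{equation}
Fourth, by the Brun--Titchmarsh inequality~\cite{MV}, an interval of length
$y\ge2$ contains $O(y/\log y)$ primes.

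\section{A decomposition of the equally-spaced family}\label{sec:es}
For every prime power $h$ put
\[
 \cP_h=\{\ell\ne p:h\mid\ord_\ell(p)\},\qquad
 S_h(X)=\sum_{\ell\in\cP_h,\ \ell\le X}\frac1\ell.
\]
All primes in $\cP_h$ are congruent to $1$ modulo $h$.

If $h=r^j$ with $r\ne p$, let $b_h$ be the least power of $r$ such that
$h\mid\ord_{b_h}(p)$. The order of $p$ modulo $r$ is prime to $r$, and
$\ord_{r^{a+1}}(p)/\ord_{r^a}(p)\in\{1,r\}$ for $a\ge1$. Hence $b_h\ge rh$,
and the $r$-part of $\ord_{b_h}(p)$ is exactly $h$. In particular, the $b_h$
are distinct proper prime powers. We have
$\nu_r(b_h)=1+\nu_r(p^{(r-1)h/r}-1)$, so lifting the exponent gives
\begin{equation}\label{eq:bh}
 b_h=r^{w_p(r)}h\qquad(h\ne2).
\end{equation}
Define
\[
 E_h=\{b_hv:\ v\text{ has no prime factor in }\cP_h\cup\{p,r\}\}.
\]
These sets depend on $p$ only. The alphabet determines which of them occur.

\begin{lem}\label{lem:decomp}
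If $q=p^f$, then $\cE_q$ is the union of the sets $E_h$ with $p\nmid h$ and
$h\nmid f$.
\end{lem}
\begin{proof}
Let $n=r^av$ be coprime to $p$, with $a\ge2$ and $r\nmid v$. Let
$h_0,h_1,h_2$ be the $r$-parts of the orders of $p$ modulo $r^a$, $r^{a-1}$
and $v$, and let $h_3$ be the $r$-part of $f$. The orders $\ord_n(q)$ and
$\ord_{n/r}(q)$ agree away from $r$, and their $r$-parts are
\[
 \max(h_0,h_2,h_3)/h_3\quad\text{and}\quad\max(h_1,h_2,h_3)/h_3.
\]
As $h_0/h_1\in\{1,r\}$, condition~\eqref{eq:witness} holds exactly when $h_0$
exceeds each of $h_1,h_2,h_3$.

The inequality $h_0>h_1$ says that $r^a=b_h$ for some $h$, and then $h=h_0$.
The inequality $h>h_3$ says that $h\nmid f$. Finally, for $\ell\mid v$ and
$c\ge1$ the quotient $\ord_{\ell^c}(p)/\ord_\ell(p)$ is a power of
$\ell\ne r$. So $h>h_2$ says that no prime factor of $v$ lies in $\cP_h$.
\end{proof}

\begin{lem}\label{lem:Eh}
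Let $X$ be large, $p\nmid h$, $h\le\log X$ and $b_h\le\sqrt X$. Then, with
absolute constants,
\[
 E_h(X)=\frac X{b_h}\left(\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac1r\Bigr)
 e^{-S_h(X)}+O\Bigl(\frac{\log h}h\Bigr)\right).
\]
\end{lem}
\begin{proof}
Put $Y=X/b_h$, $u=2\log h$ and $z=Y^{1/u}$. Then $z\ge\log X\ge h$ and
$\log X/\log z\le2u$. Let $\cQ$ consist of $p$, $r$ and the primes of $\cP_h$
up to $X$, so that $E_h(X)=\Phi(Y,\cQ)$.

By~\eqref{eq:NP}, the primes of $\cQ$ above $z$ have reciprocal sum
$O((\log h)/h)$. Deleting them therefore changes both $\Phi(Y,\cQ)/Y$ and
$\prod_{\ell\in\cQ}(1-1/\ell)$ by $O((\log h)/h)$. For the remaining primes,
\eqref{eq:FL} applies with relative error $O(1/h)$. Finally,
\[
 \prod_{\ell\in\cP_h,\ \ell\le X}(1-1/\ell)=e^{-S_h(X)}(1+O(1/h)),
\]
because all these primes exceed $h$.
\end{proof}

We also need to sum over $h$. Note that
$\sum_h1/(rh)=\sum_r1/(r(r-1))\le1$.

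\begin{lem}\label{lem:powers}
For large $x$,
\[
 \sum_{h>x}\frac1{rh}\ll\sum_h\frac{e^{-x/h}}{rh}\ll\frac{\log_3x}x.
\]
\end{lem}
\begin{proof}
The first inequality is clear. Let $A(y)=\sum_{y<h\le2y}1/r$. We claim that
$A(y)\ll\log_3y$ for large $y$. A prime has at most one power in $(y,2y]$,
so the primes $r\le(\log y)^2$ contribute $O(\log_3y)$.

Suppose that $r>(\log y)^2$ and $y<r^j\le2y$. Then $j\le\log y$, and $r$ lies
in $(z,z+z/j]$, where $z=y^{1/j}\ge(\log y)^2/2$. This interval has length at
least $\sqrt{z/2}$, so it contains $O(z/(j\log z))=O(z/\log y)$ primes. Each
$j$ thus contributes $O(1/\log y)$, and the claim follows.

Consequently $A(2^ix)\ll\log_3x+|i|$ for all $i\in\Z$, and
\[
 \sum_h\frac{e^{-x/h}}{rh}
 \le\sum_{i\in\Z}\frac{A(2^ix)}{2^ix}\exp(-2^{-i-1})
 \ll\frac{\log_3x}x.\qedhere
\]
\end{proof}

\section{A uniform version of Wiertelak's theorem}\label{sec:orders}
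For fixed $p$ and $h$ with $p\nmid h$, the set $\cP_h$ has density $\delta_h$
among the primes; see~\cite{Wiertelak,Moree}. We now estimate $S_h(X)$
uniformly. All implied constants in this section are absolute. The widest
range of $p$ requires the following result, which Liu~\cite{Liu} has
strengthened and extended to all number fields.

\begin{teor}[{OpenAI~\cite[Theorem 1.2]{OpenAI}}]\label{thm:halfplane}
Over a cyclotomic field containing the twelfth roots of unity, no
finite-order Hecke $L$-function has a zero with $\re s>1-10^{-6}$.
\end{teor}

Statements marked $(*)$ below use this theorem, and the others do not.

Let $k>1$ be a power of a prime $r$, let $d\mid k$, and let
$K=K_{k,d}=\Q(\zeta_k,p^{1/d})$. This Galois field is unramified outside
$pr$, and its degree satisfies $k/2\le n_K\le k^2$. A prime $\ell\nmid pr$
splits completely in $K$ exactly when $\ell\equiv1\pmod k$ and $p$ is a $d$th
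power modulo $\ell$. Let $\cQ_{k,d}$ be the set of these primes.

The root discriminant of a compositum is at most the product of the root
discriminants of its factors. Here these are at most $k$ and $dp$, so the
discriminant $\Delta_K$ satisfies
\[
 n_K+\log|\Delta_K|\ll B,\qquad B:=k^3\log p.
\]
Write $Z(s)=-\zeta_K'(s)/\zeta_K(s)=\sum_na_K(n)n^{-s}$. The coefficients are
supported on prime powers, and $0\le a_K(\ell^c)\le n_K\log\ell$. Discarding
$p$, $r$ and the proper prime powers, we obtain
\begin{equation}\label{eq:D}
 D(\sigma):=n_K\sum_{\ell\in\cQ_{k,d}}\frac{\log\ell}{\ell^\sigma}
 =Z(\sigma)+O(k^2)\qquad(\sigma>1).
\end{equation}

\begin{lem}\label{lem:zeta}
For $1<\sigma\le5/4$ we have
\begin{enumerate}
\item[\rm(i)] $Z(\sigma)\le(\sigma-1)^{-1}+O(k^3\log p)$;
\item[\rm(ii)] $Z(\sigma)=(\sigma-1)^{-1}+O(k^3p)$;
\item[\rm(iii)] $(*)$ $Z(\sigma)=(\sigma-1)^{-1}+O(k^3\log_2(3p))$.
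\end{enumerate}
\end{lem}
\begin{proof}
The Hadamard factorization~\cite[Section 5]{LO} gives
\begin{equation}\label{eq:hadamard}
 Z(\sigma)=\frac1{\sigma-1}-\sum_\rho\re\frac1{\sigma-\rho}+O(B)
 \qquad(1<\sigma\le2),
\end{equation}
where $\rho$ runs over the nontrivial zeros of $\zeta_K$. Every term of the
sum is positive, which proves~(i).

For~(ii) we use Stark's results~\cite[Lemma 3 and Theorem 3]{Stark}. If
$K\ne\Q$, then $\zeta_K$ has at most one zero within distance
$1/(4\log|\Delta_K|)$ of $1$. Such a zero is real and simple, and since $K$
is Galois it is a zero of the zeta function of a quadratic subfield. That
subfield has discriminant at most $8pr$ in absolute value, so the zero is at
distance $\gg1/(pr)$ from $1$ by~\cite[Chapter 14]{Davenport}. Hence there is
an absolute $c\in(0,1)$ such that $|1-\rho|\ge\eta:=c/(k^3p)$ for all $\rho$.
This is also true for $K=\Q$.

If $\sigma\ge1+\eta$, then (ii) follows from (i) and $Z(\sigma)\ge0$. If
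$\sigma<1+\eta$, then $|\sigma-\rho|\ge\eta$, so
$|1+\eta-\rho|\le2|\sigma-\rho|$. Therefore
\[
 \sum_\rho\re\frac1{\sigma-\rho}
 \le4\sum_\rho\re\frac1{1+\eta-\rho}\ll\frac1\eta+B,
\]
where the last step uses~\eqref{eq:hadamard} and $Z(1+\eta)\ge0$. This
proves~(ii).

For~(iii) we follow the argument that is usual under the Riemann hypothesis.
Let $\epsilon=10^{-6}$ and $K'=K(\zeta_{12k})$. The field $K'$ is abelian
over both $\Q(\zeta_{12k})$ and $K$. So $\zeta_{K'}$ is a product of
$L$-functions covered by Theorem~\ref{thm:halfplane}, and
$\zeta_{K'}/\zeta_K$ is entire. Thus $\zeta_K(s)\ne0$ for $\re s>1-\epsilon$.
The local partial fraction expansion of $Z$ and the local zero
count~\cite[Lemmas 5.4 and 5.6]{LO} now give
$Z(s)\ll B\log(|\operatorname{Im}s|+2)$ when $1-\epsilon/2\le\re s\le3$ and
$|s-1|\ge\epsilon/2$. For $x\ge2$, moving the contour to
$\re s=1-\sigma-\epsilon/2$ yields
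\begin{align*}
 \sum_{n\le x}\frac{a_K(n)}{n^\sigma}\Bigl(1-\frac nx\Bigr)
 &=\frac1{2\pi i}\int_{\re s=1}Z(\sigma+s)\frac{x^s\,ds}{s(s+1)}\\
 &=Z(\sigma)-\frac{x^{1-\sigma}}{(\sigma-1)(2-\sigma)}+O(Bx^{-\epsilon/2}).
\end{align*}
The left side is $O(k^2\log x)$, and the fraction on the last line is
$(\sigma-1)^{-1}+O(\log x)$. Taking $x=B^{2/\epsilon}$ proves~(iii).
\end{proof}

For the rest of this section let $2\le y\le X$, and put
\[
 \Lambda=\log\frac{\log X}{\log y},\qquad
 T_{k,d}=\sum_{\ell\in\cQ_{k,d},\ y<\ell\le X}\frac1\ell.
\]

\begin{lem}\label{lem:split}
If $y\ge p$, then $T_{k,d}\le\Lambda/n_K+O((\log k)/k)$. If $y\ge e^p$, or
$(*)$ if $y\ge\log p$, then $T_{k,d}=\Lambda/n_K+O((\log k)/k)$.
\end{lem}
\begin{proof}
Let $z=y^{k^3}$, so that $\log z>4$. By~\eqref{eq:D} and
Lemma~\ref{lem:zeta},
\begin{equation}\label{eq:Dz}
 D(\sigma)\le(\sigma-1)^{-1}+O(\log z)\qquad(1<\sigma\le5/4),
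\end{equation}
with equality in the last two cases. By~\eqref{eq:NP}, the primes in $(y,z]$
contribute $O((\log k)/k)$ to $T_{k,d}$. Also
$n_K^{-1}\log(\log z/\log y)\ll(\log k)/k$. This settles the case $X\le z$.

For $X>z$ it remains to treat the primes in $(z,X]$.
Integrating~\eqref{eq:Dz} from $1+1/\log X$ to $1+1/\log z$ gives
\[
 n_K\sum_{\ell\in\cQ_{k,d}}\frac{\ell^{-1/\log X}-\ell^{-1/\log z}}\ell
 \le\log\frac{\log X}{\log z}+O(1),
\]
again with equality in the last two cases. For $x\in\{z,X\}$ we have
\[
 \bigl|\ell^{-1/\log x}-\mathbf 1_{\ell\le x}\bigr|
 \le e\,\frac{\log\ell}{\log x}\,\ell^{-1/\log x}.
\]
So replacing $\ell^{-1/\log x}$ by $\mathbf 1_{\ell\le x}$ changes the left
side by at most $eD(1+1/\log x)/\log x$, which is $O(1)$ by~\eqref{eq:Dz}.
Dividing by $n_K$ completes the proof.
\end{proof}

\begin{prop}\label{prop:orders}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $y\ge p$, or $(*)$ if $y\ge\log p$, then
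$S_h(X)\ge\Lambda/(2h)-O(1)$ for every prime power $h$.
\item[\rm(ii)] If $y\ge e^p$, or $(*)$ if $y\ge\log p$, then for every prime
power $h$ coprime to $p$,
\[
 S_h(X)-S_h(y)=\delta_h\Lambda+O\!\left(\frac{\log h}h\right).
\]
\end{enumerate}
\end{prop}
\begin{proof}
(i) If $r$ is odd, then $\cP_h$ contains $\cQ_{h,1}\setminus\cQ_{h,r}$. The
field $K_{h,r}$ is not abelian over $\Q$, so it has degree $r\varphi(h)$.
By~\eqref{eq:NP} and Lemma~\ref{lem:split},
\[
 S_h(X)\ge\frac\Lambda{\varphi(h)}-\frac\Lambda{r\varphi(h)}-O(1)
 =\frac\Lambda h-O(1).
\]
If $r=2$, then $\cP_h$ contains $\cQ_{2h,1}\setminus\cQ_{2h,4}$. The field
$K_{2h,4}$ is not abelian, so its degree is at least $2\varphi(2h)=2h$. In
the same way, $S_h(X)\ge\Lambda/h-\Lambda/(2h)-O(1)$.

(ii) Let $h=r^j$ with $r\ne p$. For a power $k$ of $r$, the prime $p$ is
unramified in $\Q(\zeta_k)$, so $K_{k,d}$ has degree $d\varphi(k)$ by
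Eisenstein's criterion. A prime $\ell\ne p$ with $\nu_r(\ell-1)=i\ge j$ lies
outside $\cP_h$ exactly when $p$ is an $r^{i-j+1}$th power modulo $\ell$.
Hence
\[
 S_h(X)-S_h(y)=T_{h,1}
 -\sum_{i\ge j}\bigl(T_{r^i,\,r^{i-j+1}}-T_{r^{i+1},\,r^{i-j+1}}\bigr).
\]
Apply Lemma~\ref{lem:split} to each term. The errors total
$O(\sum_{i\ge j}r^{-i}\log r^i)=O((\log h)/h)$, and the coefficient of
$\Lambda$ is
\[
 \frac1{\varphi(h)}-\sum_{i\ge j}r^{-(2i-j+1)}
 =\frac r{(r-1)h}-\frac r{(r^2-1)h}=\delta_h.\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}
In the first two subsections, $q=p^f$ is arbitrary, and $\Lambda$ is a
sufficiently large real number such that
\begin{equation}\label{eq:H}
 \Lambda\le\log_2X+1,\qquad
 S_h(X)\ge\frac\Lambda{2h}-C\quad\text{for all prime powers }h.
\end{equation}
There the implied constants depend on $C$ only. Since
$S_h(X)-S_h(\sqrt X)\ll1$, the bound~\eqref{eq:HT} gives
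\begin{equation}\label{eq:upper}
 \Phi(Y,\cP_h)\ll Ye^{-\Lambda/(2h)}\qquad(Y\ge\sqrt X).
\end{equation}

\subsection{An upper bound for the first four families}

\begin{prop}\label{prop:R}
Under~\eqref{eq:H}, we have $\cR_p(X)\ll Xe^{-\sqrt\Lambda/4}$.
\end{prop}
\begin{proof}
In type~(a) the exponent $t$ is odd, so $n_0u$ has at most one prime factor
in $\cP_2$. Let $\theta(n)=2^{-s}$, where $s$ is the number of primes of
$\cP_2$ dividing $n$. Then $\theta(n_0u)\ge1/2$. By~\eqref{eq:HT}, type~(a)
gives $O(Xe^{-S_2(X)/2})=O(Xe^{-\Lambda/8})$ integers up to $X$.

Group the triples of types (b)--(d) by the value of $k=gm$. For each $k$
there are $O(k)$ triples, and each has $n_0\gg2^{k/2}$. Counting all
multiples of $n_0$, we see that the triples with $k>\sqrt\Lambda$ give
\[
 \ll X\sum_{k>\sqrt\Lambda}k2^{-k/2}\ll Xe^{-\sqrt\Lambda/4}
\]
integers.

For a triple with $k\le\sqrt\Lambda$, choose a prime $r\mid m$ and put
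$h=r^{\nu_r(g)+1}$. Then $h\mid k$, while $h\nmid gt$ whenever $\gcd(t,m)=1$.
So $u$ has no prime factor in $\cP_h$. By~\eqref{eq:upper}, or trivially if
$n_0>\sqrt X$, the triple gives $O(X2^{-k/2}e^{-\sqrt\Lambda/2}+\sqrt X)$
integers. The sum over these triples is
$O(Xe^{-\sqrt\Lambda/2}+\Lambda\sqrt X)$, which is small enough because
$\Lambda\le\log_2X+1$.
\end{proof}

\subsection{The main term from the equally-spaced family}

\begin{prop}\label{prop:count}
Assume~\eqref{eq:H}, and let $\Theta=(\log\Lambda)^4/\Lambda^2$. Then
\begin{equation}\label{eq:count}
 N_q(X)=\sum_{h:\ p\nmid h,\ h\nmid f}\frac{1-1/r}{b_h}\,e^{-S_h(X)}
 +O(\Theta).
\end{equation}
If also $S_h(X)\ge\delta_h\Lambda-C(\log h)/h$ for all $h$ coprime to $p$,
then $N_q(X)\le W_q(\Lambda)+O(\Theta)$. If
$|S_h(X)-\delta_h\Lambda|\le C(\log h)/h$ for all such $h$, then
$N_q(X)=W_q(\Lambda)+O(\Theta)$.
\end{prop}
\begin{proof}
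By Theorem~\ref{thm:class} and Proposition~\ref{prop:R},
$\cN_q(X)=\cE_q(X)+O(X\Theta)$. We use Lemma~\ref{lem:decomp}, put
$H=\Lambda/(4\log\Lambda)$, and divide the relevant $h$ into three classes.

Suppose first that $b_h>\Lambda^4$. There are $O(\sqrt x)$ proper prime
powers up to $x$, so $\sum1/b_h\ll\Lambda^{-2}$ over this class. Since
$E_h(X)\le X/b_h$, the class contributes $O(\Lambda^{-2})$ both to
$\cE_q(X)/X$ and to the sum in~\eqref{eq:count}.

Suppose next that $b_h\le\Lambda^4$ and $h\le H$. Then
$e^{-\Lambda/(2h)}\le\Lambda^{-2}$. By \eqref{eq:H}, \eqref{eq:upper} and
$\sum1/b_h\le1$, this class also contributes $O(\Lambda^{-2})$ to both.

In the last class, $b_h\le\Lambda^4\le\log X$ and $h>H$, so
Lemma~\ref{lem:Eh} applies. By Lemma~\ref{lem:powers}, its error terms sum to
\begin{equation}\label{eq:errors}
 \ll X\sum_{h>H}\frac{\log h}{rh^2}
 \ll X\,\frac{\log H}H\cdot\frac{\log_3H}H\ll X\Theta.
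\end{equation}
If $h\ne h'$ are powers of the same prime, then $E_h$ and $E_{h'}$ are
disjoint. If they are powers of different primes, every element of
$E_h\cap E_{h'}$ is a multiple of $b_hb_{h'}$. So the size of the union up to
$X$ differs from $\sum E_h(X)$ by at most
\[
 X\Bigl(\sum_{h>H}\frac1{rh}\Bigr)^2\ll X\Theta.
\]
Dividing by $(1-1/p)X+O(1)$ proves~\eqref{eq:count}.

Under the further hypotheses, $e^{-S_h(X)}$ is at most, respectively equal
to, $e^{-\delta_h\Lambda}(1+O((\log h)/h))$. As $\delta_h\ge1/h$, the
resulting error in~\eqref{eq:count} is
\[
 \ll\sum_h\frac{\log h}{rh^2}\,e^{-\Lambda/h}
 \ll e^{-\Lambda/H}+\sum_{h>H}\frac{\log h}{rh^2}\ll\Theta,
\]
by~\eqref{eq:errors}. By~\eqref{eq:bh}, the main terms are those of
$W_q(\Lambda)$, except possibly at $h=2$. There both terms are
$O(e^{-\Lambda/2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $p$ and let $L=\log_2X$. Apply Proposition~\ref{prop:orders} with
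$y=e^p$. We have $\log(\log X/\log y)=L-\log p$ and $S_h(y)\le y/h$.
Hence~\eqref{eq:H} holds with $\Lambda=L$ and a constant $C$ depending on
$p$, and
\[
 S_h(X)=\delta_hL+O_p((\log h)/h)\qquad(p\nmid h).
\]
Proposition~\ref{prop:count} now gives~\eqref{eq:main}, uniformly in $f$.

Lemma~\ref{lem:powers} gives $W_p(L)\ll(\log_3L)/L$. For a lower bound,
choose $r\in\{2,3\}$ different from $p$, and a power $h$ of $r$ in $(L,3L]$.
Then $\delta_hL\le4/3$, and this one term shows that $W_p(L)\gg_p1/L$.
Finally, $0\le W_p(L)-W_q(L)\le e^{-L/f}$, because the omitted terms have
$h\le f$. For fixed $q$ it follows that $N_q(X)\sim W_p(L)$ and
that~\eqref{eq:order} holds.\qed

\subsection{Proof of Corollary~\ref{cor:osc}}
Put $c_r=(1-1/r)r^{-w_p(r)}\le1/r$, $\gamma_r=r^2/(r^2-1)\in(1,4/3]$ and
$\psi_r(s)=\exp(s-\gamma_re^s)$. By~\eqref{eq:main} and the bound for
$W_p-W_q$ just given,
\begin{equation}\label{eq:G}
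 G(t)=\sum_{r\ne p}c_rF_r(t)+o(1),\qquad
 F_r(t)=\sum_{j\ge1}\psi_r(t-j\log r).
\end{equation}

(i) For fixed $r$, extending the sum over $j$ to all of $\Z$ changes
$F_r(t)$ by $o(1)$ and gives a function of period $\log r$. So for real
$\lambda$, the mean value of $F_r(t)e^{-i\lambda t}$ vanishes unless
$\lambda\log r\in2\pi\Z$. In that case it equals
\[
 \frac1{\log r}\int_{-\infty}^\infty\psi_r(s)e^{-i\lambda s}\,ds
 =\frac{\Gamma(1-i\lambda)\gamma_r^{i\lambda-1}}{\log r}.
\]
For $T\ge1$ we also have
\[
 \int_0^TF_r(t)\,dt\le\sum_{j\ge1}\min(1,e^T/r^j)\le\frac{3T}{\log r}.
\]
Indeed, the sum is at most $T/\log r+2$ if $r\le e^T$, and at most
$2e^T/r\le2T/\log r$ otherwise. Since $\sum_r1/(r\log r)$ converges,
dominated convergence gives
\[
 \lim_{T\to\infty}\frac1T\int_0^TG(t)e^{-i\lambda t}\,dt
 =\Gamma(1-i\lambda)\sum_{\substack{r\ne p\\ \lambda\log r\in2\pi\Z}}
 \frac{c_r\gamma_r^{i\lambda-1}}{\log r}.
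\]
For $\lambda=0$ this is the stated mean value. It is finite, so $G$ does not
tend to infinity. For $\lambda=2\pi/\log r_0$ with a prime $r_0\ne p$, only
the term $r=r_0$ is present, and the limit is nonzero. So $G$ has no finite
limit either.

(ii) Let $R$ be large and $Q=\lceil\log R\rceil$. Dirichlet's approximation
theorem gives an integer $m$ with $1\le m\le Q^{\pi(R)}$ such that
$mR/\log r$ is within $1/Q$ of an integer for every prime $r\le R$. Put
$t=mR$. Then $t\ge R$ and $\log t\le R$. For each $r\le R$ there is a $j\ge1$
with $|t-j\log r|\le1$, so $F_r(t)\gg1$. As $\log t=\log_4X$, the first
assertion follows from~\eqref{eq:G}.

Thus $G$ is unbounded if $\sum_rr^{-w_p(r)}$ diverges. If the series
converges, then $G$ is bounded, because $F_r(t)\ll1$ uniformly in $r$ and
$t$. The terms with $w_p(r)\ge2$ always have a finite sum, and the second
assertion follows.\qed

\subsection{Proof of Theorem~\ref{thm:uniform}}
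Let $y=\log P>2$, so that $\Lambda=\log(\log X/\log y)$. We first choose a
characteristic that is nearly extremal. By Linnik's theorem~\cite{Linnik},
every reduced residue class modulo $m\ge2$ contains a prime of size at most
$m^{O(1)}$. Let $y_1=\max(2,cy)$, with a small absolute constant $c\in(0,1)$.
Since $\prod_{\ell\le y_1}\ell=e^{O(y_1)}$, there is a prime $p_0\le P$ with
\[
 p_0\equiv5\pmod8,\qquad
 p_0\equiv1+\ell\pmod{\ell^2}\quad\text{for all odd }\ell\le y_1.
\]
(If $y_1<3$, take $p_0=5$.) Then $w_{p_0}(2)=2$, and $w_{p_0}(r)=1$ for odd
$r\le y_1$. Also $\ord_\ell(p_0)=1$ for all $\ell\le y_1$. As
$\log y\ll\log y_1$, it follows from~\eqref{eq:NP} that, for the base $p_0$,
\begin{equation}\label{eq:p0}
 S_h(y)\ll\frac{\log h}h,\qquad
 S_h(X)\ll\frac{\max(\Lambda,0)+\log h}h.
\end{equation}

(i) Let $C_0$ be a large absolute constant and $\Lambda_0=\max(\Lambda,C_0)$,
and let $h$ be the power of $2$ in $(\Lambda_0,2\Lambda_0]$. For the base
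$p_0$ we have $b_h=4h$. By~\eqref{eq:p0}, $S_h(X)$ is bounded by an absolute
constant independent of $C_0$. If $C_0$ and $X$ are large,
Lemma~\ref{lem:Eh} therefore gives $E_h(X)\gg X/\Lambda_0$. Since
$E_h\subseteq\cN_{p_0}$ by Lemma~\ref{lem:decomp} and
Theorem~\ref{thm:class}, this proves~(i).

(ii) Apply Proposition~\ref{prop:orders}(i) with $P$ in place of $y$. For
every $p\le P$ it gives~\eqref{eq:H} with $\Lambda'$ in place of $\Lambda$
and an absolute $C$. The sum in~\eqref{eq:count} is then
$\ll\sum_he^{-\Lambda'/(2h)}/(rh)$, and Lemma~\ref{lem:powers} proves~(ii).

(iii) For every $p\le P$ we have $y\ge\log p$, so the cases $(*)$ of
Proposition~\ref{prop:orders} apply. They give~\eqref{eq:H}, and
$S_h(X)\ge\delta_h\Lambda-O((\log h)/h)$ for $p\nmid h$, with absolute
constants. Since $w_p(r)\ge1$ and $w_p(2)\ge2$, we have $W_q\le W_*$. Hence
Proposition~\ref{prop:count} and Lemma~\ref{lem:powers} give
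\[
 M(X,P)\le W_*(\Lambda)+O(\Theta)\ll\frac{\log_3\Lambda}\Lambda.
\]
For the base $p_0$, Proposition~\ref{prop:orders}(ii) and~\eqref{eq:p0} give
$S_h(X)=\delta_h\Lambda+O((\log h)/h)$ for $p_0\nmid h$. So
$N_{p_0}(X)=W_{p_0}(\Lambda)+O(\Theta)$. The series $W_{p_0}$ and $W_*$ have
the same terms for $r\le y_1$, whence
\[
 0\le W_*(\Lambda)-W_{p_0}(\Lambda)\le\sum_{r>y_1}\frac1{r(r-1)}
 \ll\frac1{\log P}.
\]
This proves~(iii).

By (i) and (iii), $M(X,P)\to0$ if and only if $\Lambda\to\infty$, that is, if
and only if $\log_2P=o(\log X)$.\qed

\section{Conclusions}\label{sec:concl}
In a fixed characteristic, almost every non-standard length up to $X$ is
equally spaced, and owes this to a prime power of size roughly $\log\log X$.
This leads to an asymptotic formula in which the proportion of non-standard
lengths is $1/\log\log X$ times an explicit oscillating function. Given the
zero-free half-plane, the density theorem of~\cite{FHLX2} remains true
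uniformly for $p\le\exp(X^{o(1)})$, and this range cannot be enlarged.

We have not determined the maximal order of the oscillating function. It is
always $O(\log_5X)$. For $p=2$, by~\cite{Ogarko}, it exceeds a constant
multiple of $\log_6X$ for arbitrarily large $X$. The gap concerns only the
series~\eqref{eq:W}: it asks how large $\sum1/r$ can be over the primes $r$
that have a power in a given interval $(y,2y]$.

\end{document}
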